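\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,tikz}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\oZ}{\overline{\mathscr{Z}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nc}{nc}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Igusa--Todorov cluster categories via compactness]{Cluster tilting subcategories and torsion pairs in Igusa--Todorov cluster categories via compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

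\begin{abstract}
We give short proofs of the theorems of Gratz, Holm, and J\o rgensen which classify the cluster tilting subcategories and the torsion pairs of the Igusa--Todorov cluster categories of Dynkin type $A_\infty$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In the cluster category of Dynkin type $A_n$, indecomposable objects can be drawn as diagonals of a polygon. Cluster tilting subcategories then become triangulations, and torsion pairs become Ptolemy diagrams, see \cite[thm.\ A]{HJR}.

Igusa and Todorov \cite{IT} attached similar categories $\cC(\cZ)$ to polygons with infinitely many vertices, and Gratz, Holm, and J\o rgensen \cite{GHJ} extended both classifications to them. The purpose of this note is to give simpler proofs of their theorems, with no restriction on the number of limit points of the polygon. Subsection \ref{subsec:model} introduces the model, Subsections \ref{subsec:ct} and \ref{subsec:tp} state the theorems, and Subsection \ref{subsec:method} compares the proofs.

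The following work is also closely related.
\begin{itemize}
\setlength\itemsep{4pt}
\item Cluster tilting subcategories were classified in \cite{HJ} for one limit point and in \cite{LP} for two. A description by connected triangulations of cyclically ordered sets appears in \cite{SvR}.
\item Torsion pairs were classified in \cite{Ng} for one limit point and in \cite{CZZ} for two. For finitely many limit points, Franchini \cite{F} describes extension closed subcategories by analysing triangles, and classifies the torsion pairs in the Paquette--Y\i ld\i r\i m completion.
\end{itemize}

\subsection{The $\infty$-gon and the category $\cC(\cZ)$}
\label{subsec:model}

Orient $S^1$ anticlockwise. A chain $x_0<x_1<\cdots<x_n$ says that these points are met in the given order during one turn round the circle, and $\leqslant$ allows equality. Intervals are taken anticlockwise, with $[x,x]=\{x\}$. A sequence with limit $p$ converges {\em from below} if it eventually lies in some $[\mu,p]$ with $\mu\neq p$, and {\em from above} if it eventually lies in some $[p,\nu]$ with $\nu\neq p$. A constant sequence does both.

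\begin{Definition}[Admissible subsets]
Let $\cZ\subset S^1$ be infinite and discrete, with closure $\oZ$, and put $L(\cZ)=\oZ\setminus\cZ$. We call $\cZ$ {\em admissible} if each point of $L(\cZ)$ is a limit of points of $\cZ$ both from below and from above.
\end{Definition}

We fix an admissible set $\cZ$ and call its elements {\em vertices}. Each vertex $z$ has two {\em neighbours}, its predecessor $z^-$ and its successor $z^+$.

\begin{Definition}[Diagonals]
A {\em diagonal} is a set of two distinct vertices which are not neighbours. Two diagonals {\em cross} if they can be written as $\{x_0,x_1\}$ and $\{y_0,y_1\}$ with $x_0<y_0<x_1<y_1$.
\end{Definition}

The triangulated category $\cC(\cZ)$ has one indecomposable object $E(X)$ for each diagonal $X$, see Section \ref{sec:IT}. Throughout, $\cX$ is a set of diagonals, and $\add E(\cX)$ is the full subcategory of finite direct sums of objects $E(X)$ with $X\in\cX$.

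\subsection{Cluster tilting subcategories}
\label{subsec:ct}

\begin{Definition}[Leapfrogs and fountains]
Let $a\in L(\cZ)$. Consider sequences of vertices with $x_i\to a$ from below and $y_i\to a$ from above. If they can be chosen with all $\{x_i,y_i\}$ in $\cX$, then $\cX$ has a {\em leapfrog converging to $a$}. If they can be chosen with all $\{z,x_i\}$ and $\{z,y_i\}$ in $\cX$ for a fixed vertex $z$, then $\cX$ has a {\em fountain at $z$ converging to $a$}.
\end{Definition}

\begin{Theorem}[{\cite[thm.\ 0.5]{GHJ}}]
\label{thm:ct}
The following are equivalent.
\begin{enumerate}
\item $\add E(\cX)$ is a cluster tilting subcategory of $\cC(\cZ)$.
\item $\cX$ is maximal among sets of pairwise non-crossing diagonals, and has a fountain or a leapfrog converging to each point of $L(\cZ)$.
\end{enumerate}
\end{Theorem}

As in \cite{GHJ}, it follows quickly that these subcategories form a cluster structure, see Corollary \ref{cor:structure}.

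\subsection{Torsion pairs}
\label{subsec:tp}

\begin{Definition}[Conditions PC1 and PC2]
These conditions concern sequences $\{x_i,y_i\}$ in $\cX$ with $x_i\to p$ and $y_i\to q$, where $p\neq q$. Each requires the existence of a sequence $\{x_i',y_i'\}$ in $\cX$ with $x_i'\to p$ and $y_i'\to q$, both from above.
\begin{itemize}
\item[PC1:] This is required whenever $x_i\to p$ and $y_i\to q$ from below.
\item[PC2:] This is required whenever $x_i\to p$ from below and $y_i\to q$ from above.
\end{itemize}
\end{Definition}

\begin{Definition}[The Ptolemy condition, \cite{Ng}]
The set $\cX$ satisfies the {\em Ptolemy condition} if, for any two crossing members of $\cX$, every diagonal from an endpoint of one to an endpoint of the other belongs to $\cX$.
\end{Definition}

\begin{Theorem}[{\cite[thm.\ 0.9]{GHJ}}]
\label{thm:tp}
The following are equivalent.
\begin{enumerate}
\item $\add E(\cX)$ is the first half of a torsion pair in $\cC(\cZ)$.
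\item $\cX$ satisfies PC1, PC2, and the Ptolemy condition.
\end{enumerate}
\end{Theorem}

\subsection{Comparison with the original proofs}
\label{subsec:method}

We keep the outline of \cite{GHJ} and replace its three long arguments.
\begin{itemize}
\setlength\itemsep{4pt}
\item In \cite[sec.\ 3]{GHJ}, a precover is built by a recursion on suprema, which must be shown to be well defined, to terminate, and to yield a precover. We view $\cX$ as a subset of the torus and obtain the precover from a finite subcover.

\item In \cite[lems.\ 4.2, 4.3, 4.6]{GHJ}, the Ptolemy condition is exploited by means of a supremum and an infimum. The infimum need not be a vertex, which leads to several cases involving limits. We use two maxima. Both are vertices, and they are the endpoints of the diagonal being sought (Lemma \ref{lem:witness}).

\item In \cite[prop.\ 5.4]{GHJ}, a leapfrog is built inductively and its limits are then analysed. We find a diagonal of the leapfrog directly in any given neighbourhood of the limit point.
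\end{itemize}
The reduction to combinatorics and the easy implications follow \cite{GHJ}, as indicated below, but are proved here. Our finite cofinal sets are also akin to the finite $\tau$-bases of \cite{CZZ}, which are found by choosing extremal arcs. The external results needed for Theorems \ref{thm:ct} and \ref{thm:tp} are the description of $\cC(\cZ)$ in \cite{IT} and a general criterion for torsion pairs from \cite{IY}.

Sections \ref{sec:pairs} and \ref{sec:IT} contain preliminaries on $\cZ$ and $\cC(\cZ)$. Section \ref{sec:precovering} gives the compactness argument. Theorem \ref{thm:tp} is proved in Section \ref{sec:tp}, and Theorem \ref{thm:ct} in Section \ref{sec:ct}.

\section{Admissible subsets and limit pairs}
\label{sec:pairs}

We write ordered pairs as $\pr{p}{q}$ to distinguish them from open intervals.

\begin{Definition}[Segments and boxes]
A {\em segment} is a closed interval of $S^1$ whose endpoints are vertices, possibly equal. A {\em box} is a product $B=I\times J$ of two disjoint segments. It carries the product $\preceq$ of the linear orders on $I$ and $J$. A subset $F$ of a set $G\subseteq B$ is {\em cofinal} in $G$ if each $x\in G$ satisfies $x\preceq s$ for some $s\in F$.
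\end{Definition}

\begin{Remark}[Boxes are open and closed]
\label{rmk:clopen}
Vertices are isolated in $\oZ$, so each box meets the compact space $\oZ\times\oZ$ in a subset which is both open and closed. If $s\in B$ is a pair of vertices, then $B_s=\{x\in B\mid x\preceq s\}$ is again a box.
\end{Remark}

\begin{Definition}[Limit pairs]
Put
\[
\Gamma=\big\{\pr{x}{y} \,\big|\, \{x,y\}\in\cX\big\}\subseteq\oZ\times\oZ.
\]
A {\em limit pair} is a point $\pr{p}{q}$ of the closure of $\Gamma$ with $p\neq q$. It is {\em approached from above} if some sequence in $\Gamma$ converges to it from above in both coordinates. Being {\em approached from below} is defined likewise.
\end{Definition}

These notions are symmetric in $p$ and $q$. A limit pair consisting of two vertices lies in $\Gamma$, so it is approached from above and from below.

\begin{Lemma}
\label{lem:PC}
Conditions PC1 and PC2 hold if and only if every limit pair is approached from above.
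\end{Lemma}

\begin{proof}
``If'' is clear. Conversely, take a sequence in $\Gamma$ converging to a limit pair, and pass to a subsequence in which each coordinate converges from one side. If both converge from above, we are done. Otherwise PC1 or PC2 applies, possibly after exchanging the coordinates.
\end{proof}

\section{The Igusa--Todorov categories $\cC(\cZ)$}
\label{sec:IT}

Let $k$ be an algebraically closed field. We use the following properties of $\cC(\cZ)$, due to \cite[sec.\ 2.4]{IT} and listed in \cite[sec.\ 2]{GHJ}.
\begin{enumerate}
\setlength\itemsep{4pt}
\item The category is $k$-linear, Hom-finite, Krull--Schmidt, triangulated, and $2$-Calabi--Yau. The map $X\mapsto E(X)$ is a bijection from diagonals to isomorphism classes of indecomposable objects.

\item With $\Sigma$ the suspension, $\Ext^1(E(X),E(Y))=\Hom(E(X),\Sigma E(Y))$ is non-zero precisely when $X$ and $Y$ cross.

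\item The space $\Hom(E(X),E(Y))$ is one-dimensional if the endpoints can be labelled so that $x_0\leqslant y_0<x_1\leqslant y_1<x_0$, with a vertex in each of $(y_0,x_1)$ and $(y_1,x_0)$. Otherwise it is zero.

\item With such a labelling, a non-zero morphism $E(X)\to E(Y)$ factors through $E(S)$ precisely when $S$ has one endpoint in $[x_0,y_0]$ and the other in $[x_1,y_1]$.
\end{enumerate}

For a diagonal $Y=\{y_0,y_1\}$, define the box
\[
B(Y)=[y_1^{++},y_0]\times[y_0^{++},y_1].
\]
A pair of vertices $x\in B(Y)$ determines a diagonal, and we denote its object by $E(x)$. By (iii), these are exactly the indecomposable objects with a non-zero morphism to $E(Y)$. By (iv), if $x,s\in B(Y)$ are pairs of vertices, then a non-zero morphism $E(x)\to E(Y)$ factors through $E(s)$ if and only if $x\preceq s$.

\section{Precovering subcategories}
\label{sec:precovering}

\begin{Definition}[Precovers]
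Let $A$ be a full subcategory. An {\em $A$-precover} of an object $c$ is a morphism to $c$ from an object of $A$, through which every other such morphism factors. We call $A$ {\em precovering} if all objects have $A$-precovers. The dual notion is {\em preenveloping}.
\end{Definition}

The first lemma restates \cite[lems.\ 3.5, 3.6]{GHJ} in terms of boxes.

\begin{Lemma}
\label{lem:cofinal}
The object $E(Y)$ has an $\add E(\cX)$-precover if and only if $\Gamma\cap B(Y)$ has a finite cofinal subset.
\end{Lemma}

\begin{proof}
Given a finite cofinal subset $F$, choose a non-zero $f_s\colon E(s)\to E(Y)$ for each $s\in F$. For $x\in\Gamma\cap B(Y)$, any morphism $E(x)\to E(Y)$ factors through some $E(s)$ with $s\in F$, and hence through $f_s$, because $f_s$ spans $\Hom(E(s),E(Y))$. So the $f_s$ are the components of a precover.

Conversely, take a precover and discard the indecomposable summands on which it vanishes. The remaining summands are objects $E(s)$ with $s$ in a finite set $F\subseteq\Gamma\cap B(Y)$. For $x\in\Gamma\cap B(Y)$, a non-zero morphism $E(x)\to E(Y)$ is a sum of morphisms factoring through these summands. One term is non-zero, so $x\preceq s$ for some $s\in F$.
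\end{proof}

The equivalence of (i) and (ii) below is \cite[thm.\ 3.1]{GHJ}.

\begin{Theorem}
\label{thm:precovering}
The following are equivalent.
\begin{enumerate}
\item $\add E(\cX)$ is precovering.
\item Every limit pair is approached from above; that is, PC1 and PC2 hold.
\item For every box $B$, the set $\Gamma\cap B$ has a finite cofinal subset.
\end{enumerate}
\end{Theorem}

\begin{proof}
(ii)$\Rightarrow$(iii): Let $K$ be the closure of $\Gamma\cap B$. Each $x\in K$ is a limit pair in $B$, so some sequence in $\Gamma$ converges to $x$ from above. By Remark \ref{rmk:clopen} its terms $s$ eventually lie in $B$, and they eventually satisfy $x\preceq s$. Hence the sets $K\cap B_s$ with $s\in\Gamma\cap B$ cover $K$. They are open in $K$ by the same remark, and $K$ is compact. A finite subcover gives a finite cofinal subset.

(iii)$\Rightarrow$(i): Indecomposable objects have precovers by Lemma \ref{lem:cofinal}, and a direct sum of precovers is a precover.

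(i)$\Rightarrow$(ii): Let $\pr{p}{q}$ be a limit pair. We may assume that $p$ and $q$ are not both vertices, so that $(p,q)$ and $(q,p)$ each contain infinitely many vertices. By admissibility there are vertices $y_0\in[p,q)$ and $y_1\in[q,p)$ arbitrarily close to $p$ and $q$; take $y_0=p$ or $y_1=q$ if that point is a vertex. When they are close enough, $(y_0,q)$ and $(y_1,p)$ contain vertices. Then $Y=\{y_0,y_1\}$ is a diagonal and $\pr{p}{q}$ lies in $B=B(Y)$.

By Remark \ref{rmk:clopen}, $\pr{p}{q}$ is in the closure of $\Gamma\cap B$. By Lemma \ref{lem:cofinal}, the set $\Gamma\cap B$ is covered by finitely many closed sets $B_s$ with $s\in\Gamma\cap B$. One of them contains $\pr{p}{q}$, which means that $s\in[p,y_0]\times[q,y_1]$. Now let $y_0\to p$ and $y_1\to q$.
\end{proof}

\begin{Definition}[Joined vertices]
Vertices $x$ and $y$ are {\em joined}, written $x\sim y$, if they are neighbours or $\{x,y\}\in\cX$. A vertex is {\em joined to a segment} if it is joined to some vertex of that segment.
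\end{Definition}

\begin{Corollary}
\label{cor:last}
Suppose that $\add E(\cX)$ is precovering, and let $I$ and $J$ be disjoint segments. If some vertex of $I$ is joined to $J$, then there is a last such vertex in $I$.
\end{Corollary}

\begin{proof}
The box $I\times J$ contains at most two pairs of neighbours. So by Theorem \ref{thm:precovering}(iii), the set of joined pairs in $I\times J$ has a finite cofinal subset. Take the largest first coordinate occurring in this subset.
\end{proof}

\begin{Remark}[Duality]
\label{rmk:dual}
Properties (iii) and (iv) of Section \ref{sec:IT} are unchanged if we reverse both the morphisms and the orientation of $S^1$. The proofs above therefore dualise: $\add E(\cX)$ is preenveloping if and only if every limit pair is approached from below, and in that case Corollary \ref{cor:last} holds with ``first'' in place of ``last''.
\end{Remark}

\section{Torsion pairs}
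\label{sec:tp}

This section is devoted to Theorem \ref{thm:tp}. For a full subcategory $A$, let $A^\perp$ consist of the objects $c$ with $\Hom(A,c)=0$, and ${}^\perp A$ of those with $\Hom(c,A)=0$.

\begin{Definition}[Torsion pairs, {\cite[def.\ 2.2]{IY}}]
Full subcategories $A$ and $A'$ form a {\em torsion pair} $(A,A')$ if $\Hom(A,A')=0$ and each object $c$ sits in a distinguished triangle $a\to c\to a'\to\Sigma a$ with $a\in A$ and $a'\in A'$.
\end{Definition}

\begin{Remark}[The Iyama--Yoshino criterion]
\label{rmk:IY}
Let $A$ be a full subcategory of a Krull--Schmidt triangulated category, closed under isomorphisms, finite sums, and summands. By \cite[prop.\ 2.3(1)]{IY}, if $A$ is precovering and closed under extensions, then $(A,A^\perp)$ is a torsion pair.

Consequently, $A$ is the first half of a torsion pair if and only if it is precovering and $A={}^\perp(A^\perp)$. Indeed, ${}^\perp(A^\perp)$ is always closed under extensions. Conversely, in the triangle of the definition, $a\to c$ is a precover, and it is a split epimorphism when $c\in{}^\perp(A^\perp)$.
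\end{Remark}

Let $\nc\cX$ be the set of diagonals which cross no member of $\cX$. Clearly $\cX\subseteq\nc\nc\cX$. The next lemma supplies the reverse inclusion. Its vertex $u$ also occurs in the proof of \cite[lem.\ 4.6]{GHJ}; the simplification comes from the choice of $v$.

\begin{Lemma}
\label{lem:witness}
Suppose that $\add E(\cX)$ is precovering and that $\cX$ satisfies the Ptolemy condition. Then each diagonal $\{s,t\}\notin\cX$ crosses a member of $\nc\cX$.
\end{Lemma}

\begin{proof}
We use the Ptolemy condition in the following form: if $x_0<y_0<x_1<y_1$ with $x_0\sim x_1$ and $y_0\sim y_1$, then $x_i\sim y_j$ for all $i,j$.

Apply Corollary \ref{cor:last} twice, see Figure \ref{fig:witness}.
\begin{itemize}
\setlength\itemsep{4pt}
\item Let $u$ be the last vertex of $[s^+,t]$ joined to $s$. It exists because $s^+\sim s$, and $u\neq t$ because $\{s,t\}$ is a diagonal outside $\cX$.
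\item Let $v$ be the last vertex of $[t^+,s^-]$ joined to $[u^+,t]$. It exists because $t^+\sim t$. Choose $w\in[u^+,t]$ with $w\sim v$.
\end{itemize}
Then $s<u<t<v$, so $\{u,v\}$ is a diagonal crossing $\{s,t\}$. We show that it lies in $\nc\cX$.

Suppose that $\{p,q\}\in\cX$ with $p\in(u,v)$ and $q\in(v,u)$. Then $q\sim r$ for some $r\in[u^+,t]$. Indeed, if $p\in[u^+,t]$, take $r=p$. Otherwise $w<p<v<q$, and the Ptolemy condition lets us take $r=w$.

The choice of $v$ now excludes $q\in(v,s)$. So either $q=s$ or $s<q<u<r$. In both cases $s\sim r$, in the second by the Ptolemy condition. This contradicts the choice of $u$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.2]
\draw (0,0) circle (1);
\foreach \ang/\lab in {0/s,70/u,125/w,180/t,285/v}{
  \draw (\ang:0.96) -- (\ang:1.04);
  \node at (\ang:1.17) {$\lab$};
}
\draw[thick] (0:1) -- (70:1);
\draw[thick] (125:1) -- (285:1);
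\draw[thick,dotted] (0:1) -- (180:1);
\draw[thick,dashed] (70:1) -- (285:1);
\end{tikzpicture}
\caption{The proof of Lemma \ref{lem:witness}. Solid lines connect joined vertices. The dashed diagonal crosses $\{s,t\}$ but no member of $\cX$.}
\label{fig:witness}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:tp}]
Put $A=\add E(\cX)$. Section \ref{sec:IT}(ii) gives
\[
A^\perp=\Sigma\add E(\nc\cX)
\quad\text{and}\quad
{}^\perp(A^\perp)=\add E(\nc\nc\cX).
\]
By Remark \ref{rmk:IY}, statement (i) thus says that $A$ is precovering and $\cX=\nc\nc\cX$. By Theorem \ref{thm:precovering}, statement (ii) says that $A$ is precovering and $\cX$ satisfies the Ptolemy condition. So (ii) implies (i) by Lemma \ref{lem:witness}.

The converse is the standard observation of \cite{HJR} and \cite[lem.\ 4.5]{GHJ}. Let $\{x_0,x_1\}$ and $\{y_0,y_1\}$ be crossing members of $\cX$. Any diagonal which crosses a side $\{x_i,y_j\}$ of their quadrilateral also crosses one of these two, so it is not in $\nc\cX$. Hence each side which is a diagonal lies in $\nc\nc\cX=\cX$.
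\end{proof}

\section{Cluster tilting subcategories}
\label{sec:ct}

This section is devoted to Theorem \ref{thm:ct}.

\begin{Definition}[Cluster tilting subcategories]
A full subcategory $A$ is {\em cluster tilting} if it is precovering and preenveloping, and $A=(\Sigma^{-1}A)^\perp={}^\perp(\Sigma A)$.
\end{Definition}

\begin{proof}[Proof of Theorem \ref{thm:ct}]
For $A=\add E(\cX)$, both perpendicular categories in the definition equal $\add E(\nc\cX)$. Moreover, $\cX=\nc\cX$ says exactly that $\cX$ is a maximal set of pairwise non-crossing diagonals. We may therefore assume $\cX=\nc\cX$. By Theorem \ref{thm:precovering} and Remark \ref{rmk:dual}, statement (i) then becomes:
\begin{equation}
\label{eq:both}
\text{Every limit pair is approached from above and from below.}
\tag{$*$}
\end{equation}

(i)$\Rightarrow$(ii): Let $a\in L(\cZ)$. There are two cases.

{\em Case A: There is a limit pair $\pr{a}{q}$.} Let $\pr{x_i}{y_i}\in\Gamma$ converge to it from above. If $q$ were not a vertex, then for $j\gg i\gg0$ we would have
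\[
a<x_j<x_i<q<y_j<y_i,
\]
giving a crossing in $\cX$. So $q$ is a vertex. The two sequences provided by \eqref{eq:both} eventually have second coordinate $q$, and they form a fountain at $q$ converging to $a$.

{\em Case B: There is no limit pair $\pr{a}{q}$.} Take any vertices $s,t$ with $s<a<t$, and let $N$ be the set of vertices in $(s,t)$ joined to the segment $J=[t,s]$. It contains $s^+$ and $t^-$. It does not accumulate at $a$, since otherwise compactness of $J$ would give a limit pair $\pr{a}{q}$ with $q\in J$. So $N$ lies in the union of a segment inside $(s,a)$ and a segment inside $(a,t)$. By Corollary \ref{cor:last} and its dual, $N$ has a last vertex $u$ in $(s,a)$ and a first vertex $v$ in $(a,t)$.

Suppose that $\{p,q\}\in\cX$ crosses the diagonal $\{u,v\}$, with $p\in(u,v)$. Then $p\notin N$, so $q\notin J$, and $q$ lies in $(s,u)$ or in $(v,t)$. Accordingly, $\{p,q\}$ crosses a member of $\cX$ joining $u$ or $v$ to $J$, which is impossible. Hence $\{u,v\}\in\nc\cX=\cX$. Letting $s$ and $t$ tend to $a$, we obtain a leapfrog converging to $a$.

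(ii)$\Rightarrow$(i): We argue as in \cite[prop.\ 5.6]{GHJ}. To verify \eqref{eq:both}, it suffices to consider a limit pair $\pr{a}{q}$ with $a\in L(\cZ)$. If $x<a<y$ are vertices close enough to $a$, then $q\notin[x,y]$. So $\cX$ contains diagonals $\{a',q'\}$ with $a'\in(x,y)$ and $q'\notin[x,y]$, where $q'$ is as close to $q$ as we please.

Such a diagonal crosses $\{x,y\}$, so no leapfrog converges to $a$. By (ii), there is a fountain at some vertex $z$ converging to $a$. Choose $x,y$ as above with $\{z,x\},\{z,y\}\in\cX$ and $z\notin[x,y]$. As $\{a',q'\}$ crosses neither of these diagonals, $q'=z$. Thus $q=z$, and the two halves of the fountain approach $\pr{a}{q}$ from above and from below.
\end{proof}

For completeness we include the following consequence, with the short argument of \cite[thm.\ 5.9]{GHJ}.

\begin{Corollary}
\label{cor:structure}
The category $\cC(\cZ)$ has a cluster structure, as defined in \cite[sec.\ II.1]{BIRS}, given by its cluster tilting subcategories.
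\end{Corollary}

\begin{proof}
By \cite[thm.\ II.1.6]{BIRS}, this holds for any Hom-finite $2$-Calabi--Yau triangulated category in which cluster tilting subcategories exist and have no loops or $2$-cycles in their quivers.

The set of all diagonals ending at a fixed vertex satisfies Theorem \ref{thm:ct}(ii), which gives existence. There are no loops because each $E(X)$ has endomorphism ring $k$. Finally, let $X\neq Y$ be non-crossing with $\Hom(E(X),E(Y))\neq0$. Section \ref{sec:IT}(iii) forces $X=\{z,x\}$ and $Y=\{z,y\}$ with $z<x<y$. This cannot also hold with $X$ and $Y$ exchanged, so there are no $2$-cycles.
\end{proof}

\end{document}
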